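\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Triangles of minimum area]{Triangles of minimum area, frieze patterns and the Farey graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumitrescu, Sharir and T\'oth conjectured that $n$ points in the plane, no three on a line, span only a nearly linear number of triangles of minimum area. We disprove this conjecture. Attaching a point to each entry of a triangular array, we obtain sets with on the order of $n^{3/2}$ such triangles. These sets can be chosen in $\Z^2$, with minimum area $\frac12$. We also show that, when collinear triples are allowed, the square grid is not asymptotically optimal.
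\end{abstract}

\maketitle

\section{Introduction}

The problem of counting the triangles of minimum area in a planar point set goes back to Erd\H os and Purdy \cite{EP}. Denote by $f(n)$ the largest number of triangles of minimum non-zero area that can be spanned by $n$ points of $\R^2$. Bra\ss, Rote and Swanepoel \cite{BRS} proved that $f(n)$ has order $n^2$. Dumitrescu, Sharir and T\'oth \cite{DST} sharpened this to
\begin{equation}
\label{Known}
\Big(\frac{6}{\pi^2}-o(1)\Big)n^2\leq f(n)\leq\frac23(n^2-n),
\end{equation}
where the lower bound comes from the square grid.

A grid has many collinear triples. Let us say that a set is in \emph{general position} if it has none, and denote by $g(n)$ the same maximum taken over sets in general position. It is shown in \cite{DST} that
$$
g(n)=\Omega(n\log n),
$$
and it is conjectured there that {\it $g(n)$ is close to linear}. As far as we know, neither this lower bound nor the constants in (\ref{Known}) have been improved since.

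Triangles of minimum area also lie behind the frieze patterns of Coxeter and Conway \cite{Cox,CoCo}: an edge of the Farey graph is a lattice triangle of area $\frac12$ with a vertex at the origin. Morier-Genoud, Ovsienko and Tabachnikov \cite{MOT}, developing an idea of Coxeter, express the entries of friezes and of $\SL_2$-tilings as determinants of pairs of vertices of Farey polygons. They replace the non-linear unimodular rule by \emph{linear} three-term equations whose coefficients are entries of a frieze, and they obtain positive tilings by taking large initial data.

Our construction of point sets has a similar form. With each entry of a triangular array we associate a point of the plane. The condition that certain triangles have area $\frac12$ becomes a linear three-term equation. Adding a large solution of the homogeneous equation preserves these triangles and makes all the others large.

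We obtain three results.

First, $g(n)\geq\frac{\sqrt2}{3}n^{3/2}-O(n)$, so that the conjecture of \cite{DST} is false.

Second, the order $n^{3/2}$ is already reached by subsets of $\Z^2$ in general position, with triangles of area $\frac12$.

Third, $f(n)\geq(6/\pi^2+\eta)n^2$ for some $\eta>0$ and all large $n$. Here we count Farey triangles in a long rectangle, and the gain comes from the zeros of the Riemann zeta function.

We do not improve the order of the quadratic upper bound for $g(n)$, and we do not compute $\eta$.

The combinatorial scheme of our construction is not new. Points labeled by pairs and lines labeled by triples form the classical generalized Desargues configuration. Elekes \cite{Ele} used the same labeling, with sums of two unit vectors, to find $n$ points that determine on the order of $n^{3/2}$ unit circles. What we add is a realization of the Desargues configuration in which all the lines can be opened up, simultaneously, into triangles of exactly the same area.

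\section{The Farey graph and triangles of minimum area}

This section fixes the notation and describes the triangles of minimum area at a given vertex.

\subsection{Unimodular triangles}

For three points $p,q,r\in\R^2$, put
\begin{equation}
\label{Det}
[p,q,r]:=\det(q-p,\,r-p)=(x_r-x_q)\,y_p+(x_p-x_r)\,y_q+(x_q-x_p)\,y_r .
\end{equation}
This is twice the signed area of the triangle $pqr$. When the abscissas are fixed, it is a linear function of the ordinates.

\begin{defn}
A triangle $pqr$ is \emph{unimodular} if $[p,q,r]=\pm1$. A finite set is \emph{normalized} if $|[p,q,r]|\geq1$ for each of its non-collinear triples.
\end{defn}

Every finite subset of $\Z^2$ is normalized. In a normalized set, a unimodular triangle has minimum area. The next lemma allows us to adjust the number of points.

\begin{lem}
\label{Add}
Given a finite set $S\subset\R^2$, there is a point $r\in\Z^2\setminus S$ such that $|[p,q,r]|>1$ for all distinct $p,q\in S$.
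\end{lem}

\begin{proof}
Take $r=(s,s^2)$. For $p\neq q$, the determinant $[p,q,r]$ is a non-constant polynomial in $s$. Any sufficiently large integer $s$ will do.
\end{proof}

\subsection{Farey edges}

The vertices of the Farey graph are the irreducible fractions $a/b$, including $1/0$; equivalently, they are the primitive vectors $(a,b)$ up to sign. The \emph{Farey distance} is
$$
d\Big(\frac{a}{b},\frac{a'}{b'}\Big)=|ab'-a'b|,
$$
and the edges are the pairs at distance $1$. A lattice triangle $pqr$ is thus unimodular exactly when $q-p$ and $r-p$ form an edge.

Every irreducible fraction $a/b$ with $a\geq1$ and $b\geq2$ is the mediant of two Farey neighbors, its \emph{parents} \cite[Chapter III]{HW}:
\begin{equation}
\label{Parents}
(a,b)=(a_1,b_1)+(a_2,b_2),\qquad |a_1b_2-a_2b_1|=1,\qquad a_i\geq0,\quad b_i\geq1 .
\end{equation}

The edges of the Farey graph do not cross. This property survives outside the lattice.

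\begin{prop}
\label{Cross}
In a normalized set of $n\geq3$ points in general position, each point is a vertex of at most $2n-5$ unimodular triangles.
\end{prop}

\begin{proof}
Fix a point $p$. The lines joining it to the other points are $n-1$ distinct points of the projective line, which is a circle. Draw a chord for each unimodular triangle at $p$. Suppose that $q_1,q_2,q_3,q_4$ appear on the circle in this order, and put $d_{ij}=|[p,q_i,q_j]|$. The Pl\"ucker relation gives
$$
d_{13}d_{24}=d_{12}d_{34}+d_{14}d_{23}\geq2 .
$$
Hence no two chords cross, and there are at most $2(n-1)-3$ of them.
\end{proof}

After rescaling, this gives $g(n)\leq n(2n-5)/3$, which is essentially the upper bound in (\ref{Known}). In these terms, the conjecture of \cite{DST} asserts that an average point carries only $n^{o(1)}$ chords.

\section{The main theorem}

We now state our results on sets in general position. They are proved in Section~\ref{Proof}.

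\subsection{Sets in general position}

\begin{thm}
\label{Main}
For every $N\geq3$, there is a set of $\binom N2$ points in the plane, in general position, that spans exactly $\binom N3$ triangles of minimum area.
\end{thm}

\begin{cor}
One has
$$
g(n)\geq\frac{\sqrt2}{3}\,n^{3/2}-O(n).
$$
In particular, $g(n)$ is not $O(n^{1+\varepsilon})$ for any $\varepsilon<\frac12$.
\end{cor}

\begin{proof}
Take the largest $N$ with $\binom N2\leq n$, so that $N=\sqrt{2n}+O(1)$. Rescale the set of Theorem~\ref{Main} to have minimum area $\frac12$, and add the missing points by Lemma~\ref{Add}.
\end{proof}

The construction can be carried out in the lattice, at the cost of a constant factor.

\begin{thm}
\label{Lattice}
For every $m\geq1$, there is a set of $3m^2$ points of $\Z^2$, in general position, that spans exactly $m^3$ unimodular triangles. Each of its points is a vertex of exactly $m$ of them.
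\end{thm}

Thus, from each of its $n=3m^2$ points, this set shows $\sqrt{n/3}$ edges of the Farey graph.

\subsection{An example}

\begin{ex}
\label{Six}
For $N=4$, arrange six points in a triangular array:
$$
\begin{array}{lll}
p_{12}=(1,1)\qquad&p_{13}=(2,6)\qquad&p_{14}=(4,0)\\[4pt]
&p_{23}=(3,12)&p_{24}=(5,0)\\[4pt]
&&p_{34}=(6,-\tfrac{11}{2}).
\end{array}
$$
Each of the four determinants $[p_{ij},p_{ik},p_{jk}]$, where $i<j<k$, equals $1$. The other sixteen are at least $\frac{11}{2}$ in absolute value.
\end{ex}

\section{Frieze patterns and three-term equations}

Here we explain which linear equation governs the areas, and how it relates to friezes.

\subsection{The reduced frieze}

Consider a polygon in the Farey graph with finite vertices $h_1<\dots<h_N$, where $h_i=a_i/b_i$ and $b_i>0$. By \cite[Section 2.3]{MOT}, the entries of the corresponding frieze are the distances $d(h_i,h_j)$. Both sequences $V=(a_i)$ and $V=(b_i)$ satisfy
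\begin{equation}
\label{Three}
d(h_j,h_k)\,V_i-d(h_i,h_k)\,V_j+d(h_i,h_j)\,V_k=0,\qquad i<j<k .
\end{equation}
For three consecutive indices, this is the discrete Hill equation $V_{j+1}=q_jV_j-V_{j-1}$ of \cite[Section 5]{MOT}.

Let us divide the entries of the frieze by the denominators:
$$
c_{ij}:=\frac{d(h_i,h_j)}{b_ib_j}=h_j-h_i,\qquad i<j .
$$
We call $(c_{ij})$ the \emph{reduced frieze}. The last expression defines it for any increasing sequence of real numbers, and we use it in this generality. The two instances of (\ref{Three}) become
$$
c_{jk}-c_{ik}+c_{ij}=0,\qquad c_{jk}h_i-c_{ik}h_j+c_{ij}h_k=0 .
$$
Consequently, the sums $x_{ij}=h_i+h_j$ satisfy
$$
c_{ij}x_{ij}-c_{ik}x_{ik}+c_{jk}x_{jk}=0 .
$$
We take these sums as abscissas. The area of a triangle will then measure the failure of the ordinates to satisfy the same equation.

\subsection{A point for each entry}

\begin{defn}
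Given $h_1<\dots<h_N$ and an array of real numbers $(u_{ij})_{i<j}$, put
\begin{equation}
\label{Points}
p_{ij}:=\Big(h_i+h_j,\ \frac{u_{ij}}{c_{ij}}\Big).
\end{equation}
\end{defn}

\begin{lem}
\label{Area}
For all $i<j<k$,
$$
[p_{ij},p_{ik},p_{jk}]=u_{ij}-u_{ik}+u_{jk}.
$$
\end{lem}

\begin{proof}
The three differences of abscissas that appear in (\ref{Det}) are
$$
x_{jk}-x_{ik}=c_{ij},\qquad x_{ij}-x_{jk}=-c_{ik},\qquad x_{ik}-x_{ij}=c_{jk}.
$$
They multiply the ordinates of $p_{ij}$, $p_{ik}$ and $p_{jk}$, respectively, and cancel their denominators.
\end{proof}

All these triangles are therefore unimodular as soon as
\begin{equation}
\label{Linear}
u_{ij}-u_{ik}+u_{jk}=1,\qquad i<j<k .
\end{equation}
This system has far more equations than unknowns. Nevertheless, the constant array $u_{ij}=1$ solves it, and every array $Y_j-Y_i$ solves the homogeneous system. We obtain the following.

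\begin{cor}
\label{Solutions}
For arbitrary real numbers $Y_1,\dots,Y_N$, the array
\begin{equation}
\label{Sol}
u_{ij}=1+Y_j-Y_i
\end{equation}
gives $[p_{ij},p_{ik},p_{jk}]=1$ for all $i<j<k$.
\end{cor}

Example~\ref{Six} corresponds to $h=(0,1,2,4)$ and $Y=(0,0,11,-1)$.

\section{Proofs of Theorems \ref{Main} and \ref{Lattice}}
\label{Proof}

\subsection{The construction}

Let $G$ be a simple graph on the vertex set $\{1,\dots,N\}$. We say that $h_1<\dots<h_N$ \emph{separates} $G$ if the sums $h_i+h_j$, taken over the edges $ij$ of $G$, are pairwise distinct.

Fix such a sequence, real numbers $Y^0_1,\dots,Y^0_N$, and a real number $P\neq0$. Put
\begin{equation}
\label{Large}
Y_i=Y_i^0+P\,t^{\,i},
\end{equation}
where $t$ is a parameter. Let $S(t)$ be the set of points (\ref{Points}), indexed by the edges of $G$, with the array (\ref{Sol}). These points are distinct, since their abscissas are.

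\begin{lem}
\label{Key}
For all sufficiently large $t$, the following holds for any three distinct edges $e,e',e''$ of $G$.

(i) If they form a triangle of $G$, then $|[p_e,p_{e'},p_{e''}]|=1$.

(ii) Otherwise, $|[p_e,p_{e'},p_{e''}]|>1$.
\end{lem}

\begin{proof}
Part (i) is Corollary~\ref{Solutions}.

Three distinct edges that do not form a triangle contain no cycle. Hence some vertex $\ell$ belongs to exactly one of them, say to $e$. By (\ref{Det}), the determinant is an affine function of $Y_1,\dots,Y_N$. The variable $Y_\ell$ occurs only in the ordinate of $p_e$, so that its coefficient is
$$
\pm\frac{x_{e''}-x_{e'}}{c_e}.
$$
This number is non-zero, because $h$ separates $G$.

After the substitution (\ref{Large}), the determinant is a polynomial in $t$ in which $t^\ell$ has a non-zero coefficient. As $\ell\geq1$, its absolute value tends to infinity with $t$. There are finitely many triples of edges, and (ii) follows.
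\end{proof}

For large $t$, the set $S(t)$ is thus normalized and in general position. Its unimodular triangles are in bijection with the triangles of $G$.

Take for $G$ the complete graph on $N$ vertices, and let $h_i=2^i$, $Y^0_i=0$ and $P=1$. The sequence $h$ separates $G$, by the uniqueness of binary expansions. The graph has $\binom N2$ edges and $\binom N3$ triangles. This completes the proof of Theorem~\ref{Main}.

\subsection{Passing to the lattice}

Now let $N=3m$, and let $G$ be the complete tripartite graph with parts
$$
I=\{1,\dots,m\},\qquad J=\{m+1,\dots,2m\},\qquad K=\{2m+1,\dots,3m\}.
$$
It has $3m^2$ edges and $m^3$ triangles, and each edge lies in $m$ triangles. It remains to make all the coordinates in (\ref{Points}) integers.

\begin{lem}
\label{Choice}
There are integers $h_1<\dots<h_{3m}$ that separate $G$ and have the following property: for no prime $p$ and no $(i,j,k)\in I\times J\times K$ does one have $h_i\equiv h_j\equiv h_k\pmod p$.
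\end{lem}

\begin{proof}
For $1\leq s\leq m$, put
$$
h_s=m!\,s,\qquad h_{m+s}=m!\,ms+1 .
$$
These $2m$ numbers increase, and the sums $h_i+h_j$ with $i\in I$ and $j\in J$ are distinct.

Let $B$ be the product of the differences $h_j-h_i$ over all $i\in I$ and $j\in J$. Each factor is congruent to $1$ modulo $m!$, so that every prime $p$ dividing $B$ exceeds $m$. Some residue class modulo $p$ therefore contains none of $h_1,\dots,h_m$. By the Chinese remainder theorem, there is an integer $r\geq0$ such that
$$
r\not\equiv h_i\pmod p\qquad\text{for all } i\in I \text{ and all primes } p\mid B .
$$
Choose a multiple $R$ of $B$ with $R>2h_{2m}$, and put
$$
h_{2m+s}=r+sR,\qquad 1\leq s\leq m .
$$

The numbers $h_1,\dots,h_{2m}$ are distinct and lie between $0$ and $R/2$. Hence the sums that involve an index from $K$ are distinct and exceed $R$, while the sums over $I\times J$ are less than $R$. Thus $h$ separates $G$.

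Finally, if $h_i\equiv h_j\pmod p$ with $i\in I$ and $j\in J$, then $p$ divides $B$. For $k\in K$, we then have $h_k\equiv r\not\equiv h_i\pmod p$.
\end{proof}

Fix such a sequence $h$, and let $P$ be the product of the $c_{ij}$ over all the edges of $G$.

\begin{lem}
\label{Divide}
There are integers $Y_1^0,\dots,Y_{3m}^0$ such that $c_{ij}$ divides $1+Y_j^0-Y_i^0$ for every edge $ij$ of $G$, where $i<j$.
\end{lem}

\begin{proof}
Let $p$ be a prime dividing $P$, and let $p^\nu$ be its highest power that divides $P$. Split the indices into groups according to the residue of $h_i$ modulo $p$. By Lemma~\ref{Choice}, each group meets at most two of the parts $I,J,K$.

Order the parts as $I<J<K$. We require $Y^0_i\equiv1\pmod{p^\nu}$ if the group of $i$ contains an index from a later part than that of $i$, and $Y_i^0\equiv0\pmod{p^\nu}$ otherwise. By the Chinese remainder theorem, these requirements can be met for all $p$ at once.

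Suppose that $p$ divides $c_{ij}$, for an edge $ij$ with $i<j$. Then $i$ and $j$ lie in the same group, and this group meets only their two parts. Hence $Y_i^0\equiv1$ and $Y_j^0\equiv0$, so that $p^\nu$ divides $1+Y^0_j-Y_i^0$. Since $c_{ij}$ divides $P$, the lemma follows.
\end{proof}

Use these $Y^0_i$ and this $P$ in (\ref{Large}), with $t$ a large integer. Then $c_{ij}$ divides $u_{ij}$ for every edge, so that $S(t)\subset\Z^2$. Theorem~\ref{Lattice} now follows from Lemma~\ref{Key}.

\begin{rem}
A graph with $n$ edges has $O(n^{3/2})$ triangles. No other choice of $G$ can therefore improve the exponent. We do not know whether $\frac32$ is the true exponent of $g(n)$.
\end{rem}

\section{Long rectangles and Farey series}

In this last section, collinear triples are allowed again. Let $\varphi$ be Euler's function, so that $\varphi(b)$ fractions enter the Farey series at order $b\geq2$. Put
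$$
F(x)=\sum_{1\leq b\leq x}(x-b)\,\frac{\varphi(b)}{b}.
$$

\begin{thm}
\label{Grid}
One has
$$
\liminf_{n\to\infty}\frac{f(n)}{n^2}\ \geq\ \sup_{k\geq2}\frac{2F(k)}{k^2}\ >\ \frac{6}{\pi^2},
$$
where the supremum is taken over the integers.
\end{thm}

\subsection{Counting Farey triangles}

The count below is of the same kind as the one made for the square grid in \cite{DST}, but the height of the grid stays fixed.

\begin{lem}
\label{Count}
For fixed $k\geq2$, the grid $\{1,\dots,m\}\times\{1,\dots,k\}$ spans at least $2F(k)\,m^2-O_k(m)$ unimodular triangles.
\end{lem}

\begin{proof}
Two adjacent rows span $2m(m-1)$ unimodular triangles, and there are $k-1$ pairs of such rows.

Now consider two rows at distance $b\geq2$. Let $p$ belong to the lower one and $q$ to the upper one, and suppose that $q-p=(a,b)$ is primitive. Then $a\neq0$. Apply (\ref{Parents}), after a reflection if $a<0$, to write $q-p=w_1+w_2$. The points $p+w_1$ and $p+w_2$ are distinct. They lie in the rectangle with diagonal $pq$, strictly between the two rows, and each of them forms a unimodular triangle with $p$ and $q$.

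Such a triangle determines $p$ and $q$, as its lowest and highest vertices. No triangle is therefore counted twice. For two given rows, the number of pairs $(p,q)$ is
$$
\sum_{\substack{|a|<m\\ \gcd(a,b)=1}}(m-|a|)=\frac{\varphi(b)}{b}\,m^2+O_b(m).
$$
There are $k-b$ pairs of rows at distance $b$. Summation over $b$ gives the result.
\end{proof}

Taking $m=\lfloor n/k\rfloor$ and using Lemma~\ref{Add}, we obtain the first inequality of Theorem~\ref{Grid}.

\begin{ex}
For $k=2,3,6$, the ratio $2F(k)/k^2$ equals $\frac12$, $\frac59$ and $\frac35$, respectively. All three values are below $6/\pi^2=0.6079\ldots$
\end{ex}

\subsection{A rectangle that beats the square}

We use a theorem of Landau \cite[Lemma 15.1]{MV}. {\it Let $A$ be a non-negative continuous function on $[1,\infty)$, and suppose that $\int_1^\infty A(x)x^{-s}\,dx$ has a finite abscissa of convergence $\sigma_c$. Then the integral is holomorphic for $\mathrm{Re}\,s>\sigma_c$, and has no holomorphic continuation to the point $s=\sigma_c$.} The way we apply it is standard in the study of error terms.

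\begin{lem}
\label{Osc}
There is an integer $k\geq2$ such that $F(k)>3k^2/\pi^2$.
\end{lem}

\begin{proof}
Suppose the contrary. Since $F(1)=0$, we then have $F(k)\leq3k^2/\pi^2$ for all integers $k\geq1$. The function $F$ is affine between consecutive integers. On such an interval, the chord of the parabola $3x^2/\pi^2$ exceeds the parabola by at most $3/(4\pi^2)<1$. Hence
$$
E(x):=\frac{3}{\pi^2}x^2+1-F(x)\geq0\qquad\text{for all real }x\geq1 .
$$

For $\mathrm{Re}\,s>1$, one has
$$
\int_b^\infty(x-b)\,x^{-s-2}\,dx=\frac{b^{-s}}{s(s+1)},
\qquad
\sum_{b\geq1}\frac{\varphi(b)}{b^{s+1}}=\frac{\zeta(s)}{\zeta(s+1)} .
$$
It follows that
\begin{equation}
\label{Mellin}
\int_1^\infty E(x)\,x^{-s-2}\,dx
=\frac{3}{\pi^2(s-1)}+\frac1{s+1}-\frac{\zeta(s)}{s(s+1)\,\zeta(s+1)} .
\end{equation}

The right-hand side is holomorphic at every real point $s>-1$. Indeed, the two poles at $s=1$ cancel, since $1/(2\zeta(2))=3/\pi^2$. At $s=0$, the product $s\,\zeta(s+1)$ takes the value $1$. Finally, $\zeta$ has no positive real zeros. By Landau's theorem, the integral in (\ref{Mellin}) converges and is holomorphic in the whole half-plane $\mathrm{Re}\,s>-1$, where it agrees with the right-hand side.

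Let $\rho$ be a zero of $\zeta$ with $0<\mathrm{Re}\,\rho<1$. By the functional equation, $\zeta$ does not vanish in the strip $-1<\mathrm{Re}\,s<0$, so that $\zeta(\rho-1)\neq0$. The right-hand side of (\ref{Mellin}) thus has a pole at $s=\rho-1$, which lies in the above half-plane. This is a contradiction.
\end{proof}

Lemma~\ref{Osc} is the second inequality of Theorem~\ref{Grid}, whose proof is now complete.

\begin{thebibliography}{99}

\bibitem{BRS}
P.~Bra\ss, G.~Rote, K.~J.~Swanepoel,
{\it Triangles of extremal area or perimeter in a finite planar point set},
Discrete Comput. Geom. {\bf 26} (2001), 51--58.

\bibitem{CoCo}
J.~H.~Conway, H.~S.~M.~Coxeter,
{\it Triangulated polygons and frieze patterns},
Math. Gaz. {\bf 57} (1973), 87--94 and 175--183.

\bibitem{Cox}
H.~S.~M.~Coxeter,
{\it Frieze patterns},
Acta Arith. {\bf 18} (1971), 297--310.

\bibitem{DST}
A.~Dumitrescu, M.~Sharir, Cs.~D.~T\'oth,
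{\it Extremal problems on triangle areas in two and three dimensions},
J. Combin. Theory Ser. A {\bf 116} (2009), 1177--1198; arXiv:0710.4109.

\bibitem{Ele}
G.~Elekes,
{\it $n$ points in the plane can determine $n^{3/2}$ unit circles},
Combinatorica {\bf 4} (1984), 131.

\bibitem{EP}
P.~Erd\H os, G.~Purdy,
{\it Extremal problems in combinatorial geometry},
in: Handbook of Combinatorics, Vol.~1, Elsevier, 1995, 809--874.

\bibitem{HW}
G.~H.~Hardy, E.~M.~Wright,
{\it An Introduction to the Theory of Numbers},
6th ed., Oxford University Press, 2008.

\bibitem{MV}
H.~L.~Montgomery, R.~C.~Vaughan,
{\it Multiplicative Number Theory I. Classical Theory},
Cambridge University Press, 2007.

\bibitem{MOT}
S.~Morier-Genoud, V.~Ovsienko, S.~Tabachnikov,
{\it $\SL_2(\Z)$-tilings of the torus, Coxeter--Conway friezes and Farey triangulations},
Enseign. Math. {\bf 61} (2015), 71--92; arXiv:1402.5536.

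\end{thebibliography}

\end{document}
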